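\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\E}{{\mathrm e}}
\newcommand{\iC}{{\mathrm i}}
\newcommand{\p}{\partial}
\newcommand{\w}{\wedge}
\newcommand{\lhk}{\mathbin{\lrcorner}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Smooth hypersurfaces and the unimodular normal flow]
{Smooth real hypersurfaces\\ and\\ the unimodular normal flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


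\begin{abstract}
A holomorphic volume form on a complex manifold gives each strictly
pseudoconvex real hypersurface a unimodular CR-structure and a
distinguished normal. Bryant showed that real-analytic unimodular
CR-structures always arise in this way, and he left open the existence
and uniqueness of the flow along this normal.

Here the flow is shown to have a unique short-time solution for
all smooth compact initial hypersurfaces, in every dimension.

A smooth unimodular CR-structure is shown to be globally realizable
exactly when its underlying CR-structure is locally embeddable. On a
compact manifold, this is also the exact condition for the intrinsic
form of the flow to be solvable.

In $\bbC^{n+1}$, the flow continues until the second fundamental form
blows up. Every compact, strongly convex hypersurface remains smooth and
strongly convex until it contracts to a point. Real ellipsoids
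arbitrarily near the sphere show that it need not become round.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

This article has three aims: to find the smooth form of Bryant's
real-analytic embedding theorem for unimodular
CR-structures~\cite{Bryant}, to solve the existence and uniqueness
problem that he posed for the unimodular normal flow, and to follow that
flow to its end for convex hypersurfaces. All of the results hold for
hypersurfaces of any dimension~$2n{+}1\ge3$. They are described here
section by section.

Let $X$ be a complex $(n{+}1)$-manifold with a holomorphic volume
form~$\Upsilon$. The pullback~$\Psi$ of~$\Upsilon$ to a strictly
pseudoconvex hypersurface~$M$ is a \emph{unimodular CR-structure}. It
singles out a contact form, and so a Reeb field~$T$. The
\emph{unimodular normal flow} moves~$M$ with velocity~$JT$. These
constructions of Bryant are recalled in Section~\ref{ssec: induced}.

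Section~\ref{ssec: embedding} concerns the realization of an
abstract~$(M,\Psi)$ as a hypersurface. Bryant proved that this is always
possible for real-analytic data. Curry~\cite{Curry} has recently shown
that it can fail for smooth data, even on~$S^3$, because the underlying
CR-structure need not be locally embeddable.
Proposition~\ref{prop: realization} shows that there is no other
obstruction, local or global: \emph{a smooth $(M,\Psi)$, compact or not,
embeds in some $(X,\Upsilon)$ if and only if its CR-structure is locally
embeddable}. The realization is unique near~$M$ on the pseudoconvex
side, though not on the other side.

In Section~\ref{ssec: flows} it is proved that \emph{every smooth,
compact, strictly pseudoconvex immersed hypersurface in any
$(X,\Upsilon)$ is the initial value of a unique flow}
(Proposition~\ref{prop: shorttime}). In~\cite{Bryant}, solutions were
constructed for homogeneous hypersurfaces, and uniqueness was obtained
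among real-analytic solutions. Intrinsically, the flow is the equation
\be\label{eq: intrinsic}
\p_t\Psi=\iC\,\d(T\lhk\Psi).
\ee
On a compact manifold it can be solved forward in time if and only if
the initial CR-structure is locally embeddable
(Proposition~\ref{prop: intrinsic}). The nearest earlier existence
theorem is that of Huisken and Klingenberg~\cite{HK}, for the
quasilinear flow by the trace of the Levi form.

Section~\ref{sec: flat} treats $X=\bbC^{n+1}$, where the normal speed is
the $(n{+}2)$-nd root of the determinant of the Levi form. The flow is
thus a complex counterpart of the affine normal flow, under which, by a
theorem of Andrews~\cite{Andrews}, convex hypersurfaces shrink to
ellipsoidal points. The main result is Proposition~\ref{prop: convex}:
\emph{every smooth, compact, strongly convex hypersurface
in~$\bbC^{n+1}$ stays smooth and strongly convex until it contracts, in
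finite time, to a single point}. Example~\ref{ex: ellipsoids} shows that
the other half of Andrews' theorem has no such counterpart, since the
hypersurface need not become round, even after complex affine
normalization. For hypersurfaces that are not convex, it is shown that
the flow stops only when the second fundamental form blows up
(Proposition~\ref{prop: continuation}).

For general curvature flows, convex hypersurfaces can become singular
early or collapse onto discs~\cite{AMZ}. The particular difficulty here
is that the speed does not involve the curvature transverse to the
complex tangent space, so the usual estimates give no upper bound for
that curvature. For the elliptic equation of prescribed nonvanishing
Levi curvature, Citti, Lanconelli, and Montanari~\cite{CLM} proved that
Lipschitz solutions in~$\bbC^2$ are smooth. The higher dimensional
theorem of Montanari and Lascialfari~\cite{ML} starts from H\"older
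continuous second derivatives. In the present problem the missing bound
comes from a Liouville theorem for convex ancient solutions
(Proposition~\ref{prop: liouville}), which holds in all dimensions.

Section~\ref{sec: generalizations} extends short-time existence to real
volume forms and records two questions that are not answered here.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Smooth hypersurfaces in unimodular manifolds}
\label{sec: hypersurfaces}

Fix $n\ge1$. A \emph{unimodular manifold} $(X,\Upsilon)$ is a complex
$(n{+}1)$-manifold together with a holomorphic volume form. The
manifold~$M^{2n+1}$ is connected and has no boundary. `Smooth'
means~$C^\infty$, up to the boundary when there is one. The letters $c$
and~$C$ denote positive constants that may change from line to line.

\subsection{The induced geometry}\label{ssec: induced}

\begin{definition}[Unimodular CR-structures]
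A \emph{unimodular CR-structure} on~$M$ is a smooth, closed, complex
$(n{+}1)$-form~$\Psi$ for which there are local coframings
$(\theta,\eta_j,\bar\eta_j)$, with $\theta$ real, such that
\be\label{eq: streqs}
\Psi=\theta\w\eta_1\w\cdots\w\eta_n\,,\qquad
\d\theta=\iC\sum\eta_j\w\bar\eta_j\,.
\ee
A \emph{realization} of $\Psi$ is a smooth embedding of~$M$ into a
unimodular manifold that pulls $\Upsilon$ back to~$\Psi$.
\end{definition}

For $n=1$ these are the nondegenerate unimodular CR-structures
of~\cite{Bryant}. The form~$\theta$ is determined by~$\Psi$, and hence
so are $D=\ker\theta$ and the Reeb field~$T$, which satisfies
$\theta(T)=1$ and $\eta_j(T)=0$. The kernel of~$\Psi$ is the
$(0,1)$-bundle of a strictly pseudoconvex CR-structure, whose
CR-functions are the solutions of $\d f\w\Psi=0$. This CR-structure is
\emph{locally embeddable} if, near each point, it is induced by a smooth
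embedding into~$\bbC^{n+1}$.

By \cite[Propositions 1 and 6]{Bryant}, the pullback of~$\Upsilon$ to
any strictly pseudoconvex hypersurface is a unimodular CR-structure.

\begin{remark}[The normal speed]
Take holomorphic coordinates $(w,z)\in\bbC\times\bbC^n$ with
$\Upsilon=\d w\w\d z$, where $\d z=\d z^1\w\cdots\w\d z^n$. Let $\rho$
be a defining function for~$M$ with $\rho_w\ne0$. The vectors
$Z_j=\p_{z^j}-(\rho_j/\rho_w)\p_w$ span~$D^{1,0}$. Define a Hermitian
matrix~$\ell$ by
$2\,\p\bar\p\rho=\ell_{j\bar k}\,\d z^j\w\d\bar z^k$ on~$D$, and choose
the sign of~$\rho$ so that $\ell>0$. The pseudoconvex side $\rho<0$ will
be called the \emph{inner} side.

The pullback~$\theta_1$ of $-2\iC\,\p\rho$ to~$M$ is real, it satisfies
$\d\theta_1=\iC\,\ell_{j\bar k}\,\d z^j\w\d\bar z^k$ on~$D$, and
$\Psi=(-2\iC\rho_w)^{-1}\theta_1\w\d z$. If $\theta=\lambda\theta_1$ and
$\eta_j\equiv A_{jk}\,\d z^k$ modulo~$\theta$, then \eqref{eq: streqs}
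gives $\lambda>0$, $|\det A|^2=\lambda^n\det\ell$, and
$2\lambda|\rho_w||\det A|=1$. Therefore
\be\label{eq: speed}
-\d\rho(JT)=\theta_1(T)=\bigl(4|\rho_w|^2\det\ell\bigr)^{1/(n+2)}.
\ee
In particular, $JT$ points to the inner side. Multiplying~$\Upsilon$ by
a constant of modulus one does not change~$T$.
\end{remark}

\subsection{Embedding results}\label{ssec: embedding}

On a $(2n{+}2)$-manifold, a closed, pointwise decomposable, complex
$(n{+}1)$-form~$\Upsilon$ with $\Upsilon\w\overline\Upsilon\ne0$ defines
a formally integrable almost complex structure for which $\Upsilon$ has
type $(n{+}1,0)$. Away from any boundary, the Newlander--Nirenberg
theorem makes this a unimodular manifold.

\begin{definition}[Collars]
A \emph{collar} is a smooth manifold~$U$ with boundary, endowed with a
smooth form~$\Upsilon$ of this kind, such that $\p U$ is strictly
pseudoconvex and $U$ is its inner side. It is a collar \emph{of}
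$(M,\Psi)$ if $\p U=M$ and $\Upsilon$ pulls back to~$\Psi$.
\end{definition}

Two known results will be used.
\begin{itemize}
\item[(L)] (Lewy's extension theorem; see \cite{Boggess}.) A germ of a
smooth CR-function on a smooth, strictly pseudoconvex hypersurface
in~$\bbC^{n+1}$ extends uniquely to a germ of a smooth function on the
closed inner side that is holomorphic off the hypersurface.
\item[(N)] (Catlin~\cite{Catlin}; Hanges and Jacobowitz~\cite{HJ}.) A
smooth, formally integrable almost complex manifold with strictly
pseudoconvex boundary has, near each boundary point, holomorphic
coordinates that give a smooth embedding up to the boundary.
\end{itemize}

\begin{proposition}[Uniqueness on the inner side]\label{prop: unique}
Any two collars of $(M,\Psi)$ are isomorphic near~$M$ by a map that is
the identity on~$M$. The germ of this map at each point of~$M$ is
unique.
\end{proposition}

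\begin{proof}
Choose charts as in~(N) for both collars near $p\in M$. The coordinates
of the second chart restrict to CR-functions on~$M$, so by~(L) they
extend uniquely to the first collar near~$p$. The resulting map is the
identity on~$M$ and has complex linear differential, so it takes $JT$
to~$JT$. It is thus a local diffeomorphism of collars. The ratio of the
two volume forms is holomorphic and equals~$1$ on~$M$, so it is~$1$
near~$p$. By uniqueness, these germs fit together to give a local
diffeomorphism near~$M$. Being the identity on~$M$, it is injective on a
smaller neighborhood.
\end{proof}

\begin{proposition}[Smooth realization]\label{prop: realization}
For a smooth unimodular CR-structure $(M,\Psi)$, the following are
equivalent:
\begin{enumerate}
\item $\Psi$ has a realization.
\item The underlying CR-structure is locally embeddable.
\item $(M,\Psi)$ has a collar.
\end{enumerate}
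\end{proposition}

\begin{proof}
Evidently (1) implies~(2).

Assume~(2). In a local CR-embedding, $\Psi=f\,\d w\w\d z$ with $f\ne0$,
and $\d\Psi=0$ says that $f$ is a CR-function. Extending~$f$ by~(L)
gives a collar of a neighborhood of any given point. By
Proposition~\ref{prop: unique}, the germs of these local collars at each
point are canonically isomorphic. Their smooth functions therefore
define a sheaf on~$M$, and cutoff functions on the local collars supply
this sheaf with partitions of unity.

Consequently, the sheaf has a global section~$r$ that is everywhere a
nonnegative boundary defining function, and the components of a proper
embedding $M\to\bbR^N$ extend to global sections. Let $\pi$ be the
extended map followed by the retraction of a tubular neighborhood
onto~$M$. Then $(\pi,r)$ identifies the germs of the local collars with
the germs of $M\times[0,1)$ along $M\times\{0\}$. The local volume forms
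become a section along $M\times\{0\}$ of the sheaf of forms on
$M\times[0,1)$. A section of a sheaf over a closed subset of a
paracompact space extends to a neighborhood, and a small enough
neighborhood is then a collar. This proves~(3).

To prove that (3) implies~(1), let $(U,\Upsilon)$ be any collar. The
charts in~(N) can be taken to be unimodular. Indeed, suppose that $U$ is
given near the origin by $\Im w\ge F(z,\Re w)$, where $F$ and $\d F$
vanish at~$0$, and that $\Upsilon=f\,\d w\w\d z$. Fix a small
$\delta>0$. For $(w,z)\in U$ near the origin, the segment from
$(\iC\delta,z)$ to $(w,z)$ lies in~$U$, and $w$ can be replaced by
$\int_{\iC\delta}^w f(\omega,z)\,\d\omega$.

Cover $\p U$ by a locally finite sequence of open coordinate
balls~$B_j$, each with compact closure in the domain of such a chart.
Let $\Sigma$ be the union of the spheres~$\p B_j$. The next step is to
enlarge $U$ to a collar~$U'$ that contains $\p U\setminus\Sigma$ in its
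interior.

Enlarge the smooth manifold~$U$ so that $\p U$ has a neighborhood
$\p U\times(-1,1)$, with second coordinate~$s$, in which $U$ is given by
$s\le0$. Extend $\Upsilon$ and the charts smoothly across $s=0$ in any
way. Pulling back $\d w\w\d z$ by the $j$-th extended chart gives a
unimodular structure~$\Upsilon_j$ on a full neighborhood
of~$\overline{B_j}$, and $\Upsilon_j-\Upsilon$ vanishes for $s\le0$.

The open sets $O_j=B_j\setminus\bigcup_{i<j}\overline{B_i}$ are disjoint
and cover $\p U\setminus\Sigma$. Choose smooth functions~$\chi_j$
on~$\p U$ that are positive on~$O_j$ and vanish to infinite order
elsewhere. Take $\chi_j$ so small that $\Upsilon_j$ is defined on
$0\le s\le4\chi_j$ over~$\overline{B_j}$ and that the graph $s=\chi_j$
over~$\overline{B_j}$ is strictly pseudoconvex for~$\Upsilon_j$. Let
$\kappa$ be a smooth function equal to~$0$ on $(-\infty,\frac14]$ and
to~$1$ on $[\frac12,\infty)$. Set
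\be
U'=U\cup\Bigl\{0\le s\le\sum\chi_j\Bigr\},\qquad
\Upsilon'=\Upsilon+\sum\kappa(\chi_j/s)\,(\Upsilon_j-\Upsilon),
\ee
the last sum being zero for $s\le0$. Each derivative of
$\kappa(\chi_j/s)$ is bounded by a power of~$1/s$, while
$\Upsilon_j-\Upsilon$ vanishes to infinite order on $s=0$. Hence
$\Upsilon'$ is smooth. A point of~$U'$ with $s>0$ lies over exactly
one~$O_j$, and $\Upsilon'=\Upsilon_j$ near it. At a point of~$\p U'$
with $s=0$, both the form and the boundary agree with the old ones to
infinite order. So $(U',\Upsilon')$ is a collar with the required
property.

Identify $\p U'$ with~$\p U$ by projection. Starting with a collar
of~$(M,\Psi)$, carry out this construction $2n{+}2$ times, using new
charts and new balls each time. This yields sets
$\Sigma_1,\dots,\Sigma_{2n+2}\subset M$. By Sard's theorem, the radii at
each stage can be chosen so that the new spheres are transverse to every
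intersection formed by taking one sphere from each earlier stage. Since
$\dim M=2n{+}1$, the sets~$\Sigma_m$ then have no common point. Thus $M$
lies in the interior of the last collar, and this interior is a
unimodular manifold.
\end{proof}

\begin{remark}[Earlier results]
Condition~(2) always holds if $\dim M\ge7$, by Kuranishi~\cite{Kuranishi}
and Akahori~\cite{Akahori}, or if $M$ is compact and $\dim M\ge5$, by
Boutet de Monvel~\cite{BdM}. In these cases every smooth~$\Psi$ is
therefore realizable. In dimension~$3$, condition~(2) can
fail~\cite{Curry}, and Jacobowitz~\cite{Jacobowitz} showed that it holds
if there is, near each point, one CR-function~$f$ with
$\d f\w\d\bar f\ne0$.

Extension of the complex structure alone past a strictly pseudoconvex
boundary is known; see Hill and Nacinovich~\cite{HN}. The use of small
bumps is also classical. The additional issue above is that $\Upsilon$
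need not continue holomorphically into a given extension.
\end{remark}

\begin{example}[The outer side is not unique]
Let $f$ be holomorphic on the unit disc and smooth on its closure, but
not real-analytic on the unit circle. The inclusion $S^3\subset\bbC^2$
and the map $(w,z)\mapsto(w+f(z),z)$ realize the same~$\Psi$. They are
not related by a biholomorphism of two-sided neighborhoods, because the
second map is not real-analytic on~$S^3$.
\end{example}

\subsection{Hypersurface flows}\label{ssec: flows}

A \emph{unimodular normal flow} is a smooth family
$\iota:[0,\tau)\times M\to X$ of strictly pseudoconvex immersions with
$\p_t\iota=JT$. Since $JT$ does not depend on the parametrization, it is
enough, for compact~$M$, to solve this equation modulo tangent vectors.
The parametrization is then recovered uniquely by integrating a
time-dependent vector field on~$M$.

\subsubsection{The scalar equation}
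Let $M$ be compact, and fix a metric on it with Levi-Civita
connection~$\nabla$. Extend a strictly pseudoconvex immersion~$\iota_0$
to a local diffeomorphism $M\times(-1,1)\to X$ whose second
coordinate~$r$ increases to the inner side. Applying~\eqref{eq: speed}
to $\rho=F-r$ shows that the graphs $r=F(x,t)$ move by the flow exactly
when
\be\label{eq: scalar}
F_t=\Phi(x,F,\nabla F,\nabla^2F),
\ee
where $\Phi$, the right hand side of~\eqref{eq: speed}, is smooth on the
open set of $2$-jets with $\ell>0$. Put $a^{ij}=\p\Phi/\p F_{ij}$ and
$b^i=\p\Phi/\p F_i$. Adding $\xi\otimes\xi$ to~$\nabla^2F$ adds
$2\,\xi(Z_j)\overline{\xi(Z_k)}$ to~$\ell_{j\bar k}$, so
\be\label{eq: symbol}
a^{ij}\xi_i\xi_j=\frac{2\Phi}{n+2}\,
\ell^{j\bar k}\,\xi(Z_j)\,\overline{\xi(Z_k)}.
\ee
Thus $a$ is nonnegative and of constant rank~$2n$, and its image is the
contact plane field of the graph. Because the rank is constant, the
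square root $\sigma=a^{1/2}$ is a smooth function of the $2$-jet. Along
a given~$F$, write
\be
\cP=\p_t-a^{ij}\nabla_i\nabla_j-b^i\nabla_i\,,\qquad
Y=\sigma\nabla,\qquad V_m=\nabla^mF.
\ee

Differentiate \eqref{eq: scalar} $m\ge3$ times. The terms of order
greater than~$m$ that are not part of~$\cP V_m$ have the form
$(\nabla a^{ij})\nabla_i\nabla_jV_{m-1}$. Since
$\nabla a=(\nabla\sigma)\sigma+\sigma(\nabla\sigma)$, commuting
derivatives turns these into linear expressions in~$YV_m$, plus terms of
lower order. Hence
\be\label{eq: Vm}
\cP V_m=B_m(YV_m)+E_m\,,
\ee
where the linear map~$B_m$ is a smooth function of the spatial $3$-jet
of~$F$ and $E_m$ is a smooth function of its spatial $m$-jet. When
$m\ge5$, the function~$E_m$ is affine in~$V_m$, since a product of two
derivatives of order~$m$ would require $2(m-2)>m$ differentiations
of~$\Phi$. It follows from~\eqref{eq: Vm} that
\be\label{eq: Vmsq}
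\cP|V_m|^2=2\langle V_m,\cP V_m\rangle-2|YV_m|^2
\le-|YV_m|^2+|B_m|^2|V_m|^2+2|E_m||V_m|.
\ee

\subsubsection{Existence and uniqueness}
As in~\cite{HK}, the solution will be found as a limit of solutions of
strictly parabolic equations.

\begin{proposition}[Short-time existence and uniqueness]
\label{prop: shorttime}
Let $M$ be compact and let $\iota_0:M\to X$ be a smooth, strictly
pseudoconvex immersion into a unimodular manifold. Then $\iota_0$ is the
initial value of a unimodular normal flow on some interval $[0,\tau)$.
Any two such flows agree on their common interval.
\end{proposition}

\begin{proof}
Choose $\delta>0$ so that the $2$-jets of all~$F$ with
$\|F\|_{C^4}\le\delta$ lie in a compact subset of the domain of~$\Phi$.
For $0<\epsilon\le1$, the problem
\be
F_t=\Phi(x,F,\nabla F,\nabla^2F)+\epsilon\,\Delta F,\qquad F(\cdot,0)=0
\ee
is strictly parabolic, and so it has a smooth solution for a short time.
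Equation~\eqref{eq: Vm} and the upper bound in~\eqref{eq: Vmsq} hold for
this solution with $\cP_\epsilon=\cP-\epsilon\Delta$ in place of~$\cP$.
The only change in~$E_m$ is the addition of $\epsilon$ times curvature
terms that are linear in the $m$-jet. All constants below are
independent of~$\epsilon$.

As long as $\|F\|_{C^4}\le\delta$, one has $|\p_tV_m|\le C$ for $m\le2$
by the equation, and $\cP_\epsilon|V_m|^2\le C$ for $m=3,4$
by~\eqref{eq: Vmsq}. The maximum principle gives
$\|F\|_{C^4}\le C\sqrt t$ for $t\le1$. So there is a $\tau>0$,
independent of~$\epsilon$, such that $\|F\|_{C^4}\le\delta/2$ on the
part of $[0,\tau]$ where $F$ exists.

If $m\ge5$ and $\|F\|_{C^{m-1}}$ is bounded, then \eqref{eq: Vmsq} gives
$\cP_\epsilon|V_m|^2\le C(1+|V_m|^2)$, so $V_m$ is bounded too. By
induction and the equation, all space and time derivatives of~$F$ are
bounded. The solutions therefore exist on all of $[0,\tau]$, and a
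sequence of them converges smoothly, as $\epsilon\to0$, to a solution
of~\eqref{eq: scalar}.

Suppose that two flows agree up to time~$t_0$. For a short time
afterwards both are $C^2$-small graphs over~$\iota(t_0,\cdot)$.
Integrating the derivative of~$\Phi$ along the segment between their
$2$-jets shows that their difference~$f$ satisfies a linear equation
$f_t=\tilde a^{ij}\nabla_i\nabla_jf+\tilde b^i\nabla_if+\tilde cf$ with
smooth coefficients and $\tilde a\ge0$. By the maximum principle, $f=0$.
Hence the flows agree a little past~$t_0$, and so on their whole common
interval.
\end{proof}

\begin{proposition}[The intrinsic flow]\label{prop: intrinsic}
Let $\Psi_0$ be a smooth unimodular CR-structure on a compact
manifold~$M$. There is a smooth family of unimodular
CR-structures~$\Psi_t$, $0\le t<\tau$, that starts at~$\Psi_0$ and
solves~\eqref{eq: intrinsic} if and only if the CR-structure of~$\Psi_0$
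is locally embeddable. The solution is unique.
\end{proposition}

\begin{proof}
Given any family~$\Psi_t$, define a form on $[0,\tau)\times M$ by
\be
\hat\Upsilon=\Psi_t+\iC\,\d t\w(T\lhk\Psi_t)
=(\theta+\iC\,\d t)\w\eta_1\w\cdots\w\eta_n\,.
\ee
Equation \eqref{eq: intrinsic} says precisely that $\d\hat\Upsilon=0$.
The almost complex structure of~$\hat\Upsilon$ has $JT=\p_t$. Thus a
solution defines a collar of~$\Psi_0$, and
Proposition~\ref{prop: realization} gives local embeddability.

Conversely, if the CR-structure is locally embeddable, then $\Psi_0$ has
a realization~$\iota_0$, which is the initial value of a flow~$\iota$.
Let $\Psi_t$ be the induced structures. Since
$JT\lhk\Upsilon=\iC\,T\lhk\Upsilon$, one has
$\hat\Upsilon=\iota^*\Upsilon$, which is closed.

By Proposition~\ref{prop: unique}, the collar defined by any other
solution embeds, for small~$t$, into the inner side of this realization.
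That embedding is a unimodular normal flow starting at~$\iota_0$, so it
equals~$\iota$. The two solutions thus agree for small~$t$, and the
argument can be restarted at any time up to which they agree.
\end{proof}

\begin{remark}[Curry's examples]
Curry~\cite{Curry} observed that his structures admit no smooth solution
on a two-sided time interval. The first paragraph of the proof, which
does not use compactness, shows that they admit no forward solution
either.
\end{remark}

\section{The flow in $\bbC^{n+1}$}\label{sec: flat}

From now on, $X=\bbC^{n+1}$ with its standard volume form and metric,
and
\be
\gamma=\frac n{n+2}<1.
\ee

\subsection{Graphs}\label{ssec: graphs}

Take complex affine coordinates $(w,z)$ whose Jacobian has modulus one,
and write $w=u+\iC v$ and $x=(z,u)$. In this subsection and the next,
$\nabla$ is the flat derivative in~$x$. For a graph $v=F(x,t)$ with
inner side $v>F$, equation~\eqref{eq: scalar} becomes
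\be\label{eq: graph}
F_t=\bigl((1+F_u^2)\det\ell\bigr)^{1/(n+2)},
\ee
where
\be\label{eq: ell}
\ell_{j\bar k}=2\bigl(F_{j\bar k}+\beta_jF_{u\bar k}
+\bar\beta_kF_{uj}+\beta_j\bar\beta_kF_{uu}\bigr),\qquad
\beta_j=-\frac{F_j}{F_u+\iC}\,.
\ee
The tangent vector $Z_j=\p_{z^j}+2\beta_j\p_w$ acts on functions of~$x$
as $\p_{z^j}+\beta_j\p_u$. For $n=1$, \eqref{eq: graph} is the equation
found in~\cite{Bryant}. The rescaling
\be\label{eq: rescale}
F\longmapsto\lambda^{-2}F(\lambda z,\lambda^2u,\lambda^2t),
\ee
which corresponds to the dilation
$\delta_\lambda(w,z)=(\lambda^2w,\lambda z)$, preserves the values of
$F_t$, $F_u$, and~$\ell$. So it takes solutions to solutions.

\begin{proposition}[Interior estimates]\label{prop: interior}
Let $F$ be a smooth solution of~\eqref{eq: graph} on $B\times[-r,0]$,
where $B$ is an open ball. Suppose that $\ell\ge1/C_0$ and
$\|F(\cdot,t)\|_{C^4}\le C_0$. On any compact subset of
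$B\times(-r,0]$, each derivative of~$F$ has a bound that depends only on
$C_0$, the order of the derivative, and the sets involved.
\end{proposition}

\begin{proof}
The method is Bernstein's. By induction on shrinking cylinders, it
suffices to pass from a spatial $C^m$~bound, $m\ge4$, to an interior
bound for~$\nabla V$, where $V=V_m$. The components
$Y_\mu=\sigma^i_\mu\p_i$ of~$Y$ span a contact plane field, so they and
their brackets span the tangent space. This holds uniformly, since the
$3$-jets of~$F$ lie in a compact set on which $\ell>0$. Thus
\be\label{eq: hormander}
|\nabla V|\le C\bigl(|YV|+|YYV|\bigr).
\ee
The function $\cP\sigma$ depends only on the spatial $4$-jet of~$F$, so
it is bounded. The product rule and \eqref{eq: Vm} for
$\nabla V=V_{m+1}$ then give
\be\label{eq: PYV}
|\cP(YV)|\le C\bigl(1+|\nabla V|+|Y\nabla V|\bigr).
\ee

Let $0\le\chi\le1$ be a cutoff function that vanishes near the parabolic
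boundary. The first and third of the following inequalities come
from~\eqref{eq: Vmsq}. The second comes from
$\cP|YV|^2=2\langle YV,\cP(YV)\rangle-2|YYV|^2$, together with
\eqref{eq: hormander} and~\eqref{eq: PYV}.
\be
\begin{aligned}
\cP|V|^2&\le-|YV|^2+C,\\
\cP\bigl(\chi^2|YV|^2\bigr)&\le-c\chi^2|\nabla V|^2
 +C\chi^2|YV||Y\nabla V|+C\bigl(1+|YV|^2\bigr),\\
\cP\bigl(\chi^4|\nabla V|^2\bigr)&\le-\tfrac12\chi^4|Y\nabla V|^2
 +C\chi^2|\nabla V|^2+C.
\end{aligned}
\ee
Choose $\epsilon>0$ with $\epsilon C\le c$, and then choose $A$ large.
The result is
\be
\cP\bigl(A|V|^2+\chi^2|YV|^2+\epsilon\chi^4|\nabla V|^2\bigr)\le C,
\ee
and the maximum principle bounds $\chi^4|\nabla V|^2$.
\end{proof}

\subsection{Ancient solutions}\label{ssec: ancient}

\begin{proposition}[A Liouville theorem]\label{prop: liouville}
Let $F$ be a smooth solution of~\eqref{eq: graph} on
$\bbC^n\times\bbR\times(-\infty,0]$ such that
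\be\label{eq: ancient}
|F_u|\le C,\qquad c\le\ell\le C,\qquad
|F|\le C\bigl(|z|^2+|u|+|t|\bigr).
\ee
Suppose either that $F_u$ is constant or that $F-c|z|^2$ is convex
in~$(z,u)$ for each~$t$. Then $F=\alpha u+P(z)+\kappa t$, where $\alpha$
and $\kappa$ are constants and $P$ is a real quadratic form.
\end{proposition}

\begin{proof}
Suppose first that $F=\alpha u+f(z,t)$. Then $f_t=G(\nabla^2f)$, where
$G$ is a positive constant times $\det(f_{j\bar k})^{1/(n+2)}$. On the
convex set of real Hessians with $c\le2f_{j\bar k}\le C$, this operator
is concave and uniformly elliptic. The infimum of its tangent affine
functions extends it to all symmetric matrices with the same properties.
For such equations, the Evans--Krylov estimate~\cite{Krylov,Wang} bounds
a parabolic H\"older seminorm of~$\nabla^2f$ on
$\{|z|\le\frac12\}\times[-\frac14,0]$ in terms of the ellipticity,
$|G(0)|$, and the supremum of~$|f|$ on $\{|z|\le1\}\times[-1,0]$.
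Applying it to the rescalings~\eqref{eq: rescale} with
$\lambda\to\infty$ shows that $\nabla^2f$ is constant. Then $f_t$ is
constant, and the last bound in~\eqref{eq: ancient} excludes constant
and linear terms in~$z$.

It remains to show that convexity forces $F_u$ to be constant. The
limits $\alpha_\pm=\lim_{u\to\pm\infty}F_u$ do not depend on~$z$, because
a finite convex function has the same asymptotic slope on parallel rays.
They do not depend on~$t$, because $F_t$ is bounded. Write
$\alpha=\alpha_+$, and suppose that $\alpha_-<\alpha$.

\textsl{The limit at large scales.}
Let $F^k$ be the rescaling~\eqref{eq: rescale} with $\lambda=k$. The
$F^k$ satisfy the same hypotheses as~$F$. By convexity, their first
derivatives are uniformly bounded on compact sets. Pass to a subsequence
that converges locally uniformly to a function~$\hat F$, and put
$H=\hat F(\cdot,0)$. The function $F(\cdot,0)-c|z|^2$ lies above its
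tangent plane at~$(0,u_1)$. Rescaling this inequality, and letting first
$k\to\infty$ and then $u_1\to\pm\infty$, gives
\be\label{eq: Hlower}
H(z,u)\ge\alpha_\pm u+c|z|^2.
\ee
Also, $H$ is convex, $H(0)=0$, and $H(z,u)\le H(z,0)+\alpha u$ for
$u\ge0$.

Put $g^k=\alpha-F^k_u\ge0$. Let $\hat N$ be the closed set of all limits
of points $(x_k,t_k)$, along subsequences, for which
$g^k(x_k,t_k)\to0$. Let $N=\{x\mid(x,0)\in\hat N\}$. Then $N$ contains
$(z,u)=(0,1)$, by the definition of~$\alpha$. Limits of the gradients
of~$F^k$ are subgradients of~$H$. So, at each $x_0=(z_0,u_0)\in N$,
there is a $\xi\in\bbC^n$ such that
\be\label{eq: subgradient}
H(z,u)\ge H(x_0)+2\Re\sum\xi_j(z^j-z_0^j)+\alpha(u-u_0)
\quad\text{for all }(z,u).
\ee

\textsl{A tangency property.}
The following is a version of Bony's propagation principle~\cite{Bony}
that needs no continuity of the limiting coefficients.

\emph{Let $\psi$ be a real function, smooth near the point of the graph
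of~$H$ over $x_0\in N$. Suppose that the restriction of $\psi(x,H(x))$
to~$N$ has a local maximum at~$x_0$. Then some $\xi$ that
satisfies~\eqref{eq: subgradient} also satisfies, at that point,}
\be\label{eq: tangency}
\psi_{z^j}-\frac{2\xi_j}{\alpha+\iC}\,\psi_w=0,\qquad 1\le j\le n.
\ee

To prove this, subtract a constant and $|x-x_0|^2$ from~$\psi$, so that
the maximum is strict and equal to~$0$. Put
$\psi^k(x,t)=\psi(x,F^k(x,t))$, and let $a$, $b$, and~$\cP$ be computed
along~$F^k$. Suppose that the assertion fails. Then there is a
$\delta>0$ such that, on the cylinder
$\Gamma=\{|x-x_0|\le\delta\}\times[-\delta,0]$ and for $k\ge1/\delta$,
\be\label{eq: nonchar}
a^{ij}\psi^k_i\psi^k_j\ge\delta\quad\text{wherever }g^k\le\delta.
\ee
Otherwise, by~\eqref{eq: symbol}, a limit of values of~$F^k_{z^j}$ would
satisfy both \eqref{eq: subgradient} and~\eqref{eq: tangency}. Decrease
$\delta$ so that $x_0$ is the only maximum point in
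$N\cap\{|x-x_0|\le\delta\}$. Since $\hat N$ is closed, there is then an
$L>0$ such that $\psi(x,\hat F(x,t))+Lt<0$ at all points of~$\hat N$ on
the parabolic boundary of~$\Gamma$.

Three facts follow from the form of \eqref{eq: graph}
and~\eqref{eq: ell}. First, $\cP g^k=0$, since $\Phi$ involves neither
$x$ nor the value of~$F$. Second,
\be\label{eq: drift}
|b|\le C\bigl(1+|\nabla g^k|\bigr)\quad\text{on }\Gamma,
\ee
since every second derivative that is multiplied by a~$\beta$
in~\eqref{eq: ell} is a component of~$\nabla F_u$. Third,
$a^{ij}F^k_{ij}=\gamma F^k_t$, by homogeneity. As $a$ and $\nabla F^k$
are bounded on~$\Gamma$, the third fact shows that $a^{ij}\psi^k_{ij}$
is bounded there, uniformly in~$k$.

Let $\phi^k=\exp\bigl(A(\psi^k+Lt)\bigr)$, where $A>0$ is a constant.
Along a subsequence, choose $(x_k,t_k)\to(x_0,0)$ with
$g^k(x_k,t_k)\to0$, and then positive numbers $\epsilon_k\to0$ with
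$g^k(x_k,t_k)/\epsilon_k\to0$. Let $q_k$ be a maximum point of
$\phi^k-g^k/\epsilon_k$ on~$\Gamma$. The maximum is at least $1-o(1)$.
Hence $g^k(q_k)=O(\epsilon_k)$, and every limit point of the~$q_k$ lies
in~$\hat N$ and has $\psi(x,\hat F)+Lt\ge0$. For large~$k$, therefore,
$q_k$ is not on the parabolic boundary.

At~$q_k$ one has $\nabla g^k=\epsilon_k\nabla\phi^k$. For large~$k$ this
has length at most~$1$, so \eqref{eq: drift} gives $|\cP\psi^k|\le C_1$
at~$q_k$, with $C_1$ independent of~$A$. By~\eqref{eq: nonchar},
at~$q_k$,
\be
0\le\cP\bigl(\phi^k-g^k/\epsilon_k\bigr)=\cP\phi^k
\le A\phi^k\,(C_1+L-A\delta).
\ee
For large~$A$ this is a contradiction, and the tangency property
follows.

\textsl{Two test functions.}
If $N$ were contained in $\{z=0\}$, the function $\psi=\Re z^1$ would
violate~\eqref{eq: tangency}. So $N$ meets a region $r_1<|z|^2<r_2$ with
$0<r_1<r_2<\infty$. Let $\chi$ be a smooth function on $(r_1,r_2)$ that
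tends to~$+\infty$ at both ends, and take
\be
\psi=-u-\alpha v-\chi\bigl(|z|^2\bigr).
\ee
On the part of~$N$ in this region, $u$ is bounded below, because
\eqref{eq: subgradient} and~\eqref{eq: Hlower} give
$H(z,0)\ge H(z,u)-\alpha u\ge(\alpha_--\alpha)u$ for $(z,u)\in N$.
Moreover, $H-\alpha u$ is bounded for $u\ge0$ and $|z|^2\le r_2$, so
$u+\alpha H\to+\infty$ uniformly as $u\to+\infty$. Hence $\psi(x,H(x))$
attains a maximum on this part of~$N$, at a point~$x_0$ with $z_0\ne0$.

Now $\psi_w=-\frac12(1-\iC\alpha)$ and $\alpha+\iC=\iC(1-\iC\alpha)$. So
\eqref{eq: tangency} reads $\xi_j=\iC\chi'\,\bar z_0^j$, which implies
$\Re\sum\xi_jz_0^j=0$. Evaluating \eqref{eq: subgradient} at the origin
yields
\be
0=H(0)\ge H(x_0)-\alpha u_0\ge c|z_0|^2>0.
\ee
This contradiction shows that $\alpha_-=\alpha_+$, so that $F_u$ is
constant.
\end{proof}

\subsection{Continuation of the flow}\label{ssec: continuation}

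Let $M$ be compact, and let $M_t$ denote the hypersurfaces of a flow
in~$\bbC^{n+1}$. Let $W$ be the second fundamental form with respect to
the inner unit normal~$\nu$. Let $\Lambda=\Lambda(W)$ be the Hermitian
form on~$D$ given by
\be
\Lambda(e,e)=\tfrac12\bigl(W(e,e)+W(Je,Je)\bigr).
\ee
Evaluating \eqref{eq: graph} at a point where $\nabla F=0$ shows that
the Euclidean normal speed is
\be
S=(\det\nolimits_{\bbC}\Lambda)^{1/(n+2)}.
\ee

In the parametrization with velocity~$S\nu$, the usual variation
formulae are $\p_t\nu=-\nabla S$ and $\p_tW=\nabla^2S+SW^2$, where $W$
is regarded as an endomorphism. At a spatial minimum of~$S$, the
plane~$D$ is therefore stationary and $\p_tW\ge0$, so $\p_tS\ge0$. Hence
\be\label{eq: Slower}
S\ge\min_{M_0}S>0.
\ee
At a point of~$M_t$ at maximal distance~$r$ from the origin, $\nu$
points toward the origin and $S\ge r^{-\gamma}$. So the flow exists only
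for a finite time.

\begin{proposition}[Continuation]\label{prop: continuation}
A flow of compact hypersurfaces in~$\bbC^{n+1}$ defined on $[0,\tau)$
extends past~$\tau$ in each of the following cases:
\begin{itemize}
\item[(a)] $|W|\le C$.
\item[(b)] The $M_t$ bound convex bodies that contain a fixed ball,
$W\ge c$, and $S\le C$.
\end{itemize}
\end{proposition}

\begin{proof}
In both cases $c\le\Lambda\le C$ and the restriction $W|_D$ is bounded.
In case~(a) this uses~\eqref{eq: Slower}. In case~(b) it follows from
$\Lambda\ge c$, $\det\Lambda\le C$, and $0\le W|_D\le2\Lambda$.

Call unitary affine coordinates \emph{adapted} at $(p,t_0)$ if they are
centered at~$\iota(t_0,p)$ and the inner side is $v>F$, with
$\nabla F(0,t_0)=0$. They are unique up to a unitary change of~$z$.
Using adapted coordinates, define a continuous function on
$M\times[0,\tau)$ by
\be
Q(p,t_0)=\sum_{\substack{j+k\le4\\ j+2k\ge3}}
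\bigl|\nabla_z^j\,\p_u^kF(0,t_0)\bigr|^{1/(j+2k-2)}.
\ee
The rescaling~\eqref{eq: rescale} multiplies this sum by~$\lambda$. The
only nonzero part of the spatial $4$-jet that it omits is
$\nabla_z^2F(0,t_0)=W|_D$.

Whenever $W$ is bounded, there is an $r_1>0$ with the following
property. In adapted coordinates at any $(p,t_0)$ with $t_0\ge\tau/2$,
the sheet through~$p$ is a graph over $|x|\le r_1$ for
$t_0-r_1^2\le t\le t_0$, and
\be\label{eq: localgraph}
|F|\le C\bigl(|x|^2+|t-t_0|\bigr),\qquad
|\nabla F|\le C\bigl(|x|+|t-t_0|^{1/2}\bigr).
\ee
Indeed, as long as the sheet is a graph of slope at most~$1$, both $F_t$
and~$\nabla^2F$ are bounded. Interpolation then
gives~\eqref{eq: localgraph}, which keeps the slope below~$\frac12$ if
$r_1$ is small.

If $Q$ is bounded, then so are $W$ and its first two covariant
derivatives, and these graphs are bounded in~$C^4$. By
Proposition~\ref{prop: interior}, all covariant derivatives of~$W$ are
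bounded. The immersions with velocity~$S\nu$ then converge smoothly, as
$t\to\tau$, to a strictly pseudoconvex immersion, and
Proposition~\ref{prop: shorttime} continues the flow.

Suppose, then, that $Q$ is unbounded. Choose $(p_i,t_i)$ with
$t_i\to\tau$ such that
\be
1/\lambda_i:=Q(p_i,t_i)=\max_{M\times[0,t_i]}Q\longrightarrow\infty.
\ee

\textsl{Choice of coordinates.}
In case~(a), use adapted coordinates at $(p_i,t_i)$.

In case~(b), let $x_i=\iota(t_i,p_i)$ and let $o$ be the center of the
fixed ball. Use complex affine coordinates centered at~$x_i$ in which
the $z$-axes are given by a unitary basis of~$D$ at~$p_i$, the positive
$v$-axis passes through~$o$, and the Jacobian has modulus one. The
vector $o-x_i$ is bounded, and its component along~$\nu$ is at least the
radius of the ball. So these coordinate changes and their inverses are
uniformly bounded. The bodies are uniformly bounded and contain a ball
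of fixed size about~$o$. Their lower boundaries are thus convex graphs
$v=F(x,t)$ over a fixed ball about $x=0$, with uniformly bounded slope.
On these graphs $\nabla^2F\ge c$, $c\le\ell\le C$, and $|F_t|\le C$.
Also, $F$ and $\nabla_zF$ vanish at $(0,t_i)$.

For a real vector~$e$ in~$D$, formula~\eqref{eq: ell} gives
$\d\beta_j(e)=-\nabla^2F(e,Z_j)/(F_u+\iC)$. This is at most~$C|e|$ in
modulus, since $W|_D$ is bounded. At time~$t_i$, lift the segment from
$0$ to a small~$z$ to a curve that starts at the origin and is tangent
to~$D$. Along this curve $|\beta|\le C|z|$ and
$\d w=2\sum\beta_j\,\d z^j$, so its endpoint has $|w|\le C|z|^2$. With
the bounds for $F_u$ and~$F_t$, this proves that
\be\label{eq: growth}
|F(z,u,t)|\le C\bigl(|z|^2+|u|+|t-t_i|\bigr)
\ee
on a fixed neighborhood. In case~(a), \eqref{eq: growth} follows
from~\eqref{eq: localgraph}.

\textsl{Passage to the limit.}
Set
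$F^i=\lambda_i^{-2}F(\lambda_iz,\lambda_i^2u,t_i+\lambda_i^2t)$. These
solutions satisfy~\eqref{eq: ancient} uniformly, on domains that exhaust
$\bbC^n\times\bbR\times(-\infty,0]$. Their gradients are uniformly
bounded on compact sets, by~\eqref{eq: localgraph} in case~(a) and by
convexity in case~(b).

Their spatial $4$-jets are also uniformly bounded on compact sets. To
see this, take a point in such a set, and let $(w',z')$ be adapted
coordinates at the corresponding point of the original flow. The linear
part~$A$ of the map $(w',z')\mapsto(w,z)$ is bounded and has
$|\det A|=1$. In block form,
\be\label{eq: blocks}
\delta_{\lambda_i}^{-1}A\,\delta_{\lambda_i}=
\begin{pmatrix}A_{ww}&\lambda_i^{-1}A_{wz}\\
\lambda_iA_{zw}&A_{zz}\end{pmatrix}.
\ee
The map~$A$ takes $\{w'=0\}$ to~$D$, where $\d w=2\sum\beta_j\,\d z^j$.
Since $\nabla_zF=\lambda_i\nabla_zF^i$, it follows that
$A_{wz}=O(\lambda_i)$. So the matrix~\eqref{eq: blocks} is bounded, and
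so is its inverse. Up to a translation, it carries the rescaled adapted
graph to the graph of~$F^i$. The former has a bounded $4$-jet at its
center, because $\lambda_iQ\le1$ and $W|_D$ is bounded. The latter has
bounded slope. Implicit differentiation now bounds the $4$-jet of~$F^i$.

By Proposition~\ref{prop: interior}, a subsequence of the~$F^i$
converges smoothly on compact sets to a solution~$F^\infty$
satisfying~\eqref{eq: ancient}. In case~(a), \eqref{eq: localgraph}
gives $F^\infty_u=0$. In case~(b), $F^\infty-c|z|^2$ is convex. By
Proposition~\ref{prop: liouville}, the graph of $F^\infty(\cdot,0)$ is
invariant under all of the dilations~$\delta_\lambda$.

At $(p_i,t_i)$ itself, $A_{wz}=0$. So a subsequence of the
matrices~\eqref{eq: blocks} converges to a block diagonal matrix, and
such a matrix commutes with the dilations. The rescaled adapted graphs
at $(p_i,t_i)$ therefore converge smoothly near the origin to a
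dilation-invariant graph. For this graph, all derivatives
$\nabla_z^j\p_u^k$ with $j+2k\ge3$ vanish at the origin. That
contradicts $\lambda_iQ(p_i,t_i)=1$.
\end{proof}

\subsection{Convex hypersurfaces}\label{ssec: convex}

A compact hypersurface is \emph{strongly convex} if $W>0$. By Hadamard's
theorem, it then bounds a convex body.

\subsubsection{The support function}
While the $M_t$ are strongly convex, let $\Omega_t$ be the closed bodies
that they bound, and let $h(\xi,t)$ be their support functions on the
unit sphere. Now $\nabla$ denotes the connection of the sphere. One has
$W=R^{-1}$, where $R=\nabla^2h+hI$, and $D=\{\xi,\iC\xi\}^\perp$. The
flow is
\be\label{eq: support}
h_t=-S(\xi,R).
\ee
The function~$S$ is nonincreasing and homogeneous of degree~$-\gamma$
in~$R$. Put $A=-\p S/\p R\ge0$, and let
\be
\cL f=f_t-A^{ij}\bigl(\nabla_i\nabla_jf+f\,\delta_{ij}\bigr)
\ee
be the linearized operator. Then
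\be\label{eq: Lidentities}
\cL S=0,\qquad\cL h=-(1+\gamma)S,\qquad\cL1=-\tr A.
\ee
If $e$ is a unit eigenvector of~$\Lambda$ with eigenvalue~$\mu$, then
$\frac12(|We|^2+|WJe|^2)\ge\mu^2$. With the inequality of the arithmetic
and geometric means, this gives
\be\label{eq: trA}
\tr A=\frac S{n+2}\tr_{\bbC}\bigl(\Lambda(W)^{-1}\Lambda(W^2)\bigr)
\ge\frac S{n+2}\tr_{\bbC}\Lambda\ge\gamma\,S^{1+1/\gamma}.
\ee

Moreover, $S$ is convex in~$R$. This rests on a case of Ando's concavity
theorem~\cite{Ando} that is easily checked directly. Define $\Pi$ by
$\Pi^*e=2^{-1/2}(e,Je)$ for $e\in D$. Then
$\Lambda=\Pi(R\oplus R)^{-1}\Pi^*$, so
\be
\langle\Lambda^{-1}e,e\rangle
=\min\bigl\{\langle(R\oplus R)y,y\rangle\bigm|\Pi y=e\bigr\},
\ee
which is concave in~$R$. As $\log\det$ is concave and increasing,
$\log S$ is convex in~$R$, and hence so is~$S$.

Regard a skew-Hermitian matrix~$K$ as a vector field on the sphere. Each
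$h(\E^{sK}\xi,t)$ solves~\eqref{eq: support}. Differentiating once and
twice in~$s$, and using the convexity of~$S$, gives
\be\label{eq: Killing}
\cL(Kh)=0,\qquad\cL(KKh)\le0.
\ee
Since $S$ is a positive solution of $\cL S=0$, the maximum principle
yields
\be\label{eq: KKh}
KKh\le C_0\,S\qquad\text{whenever }\|K\|\le2.
\ee
Here $C_0$ depends only on~$M_0$ and the choice of origin. Every unit
tangent vector at~$\xi$ has the form~$K\xi$ for such a~$K$.

\subsubsection{Contraction}

\begin{proposition}[Contraction to a point]\label{prop: convex}
Let $M_0\subset\bbC^{n+1}$ be smooth, compact, and strongly convex. Its
unimodular normal flow is defined on a finite maximal interval
$[0,\tau)$. Each $M_t$ is smooth and strongly convex, and $M_t$
converges to a single point as $t\to\tau$.
\end{proposition}

\begin{proof}
Let $[0,\tau)$ be the largest interval on which the flow exists and is
strongly convex. Then $0<\tau<\infty$, and the bodies~$\Omega_t$
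decrease to a nonempty compact convex set~$\Omega_\tau$. It suffices to
show that $\Omega_\tau$ is a point.

\textsl{The limit has no interior.}
Otherwise, the origin can be chosen so that $h\ge2r$ for some constant
$r>0$. Following Tso~\cite{Tso}, consider $q=S/(h-r)$. At a spatial
maximum of~$q$, formulae \eqref{eq: Lidentities} and~\eqref{eq: trA}
give
\be
(h-r)\,q_t\le q\bigl((1+\gamma)S-r\tr A\bigr)
\le qS\bigl(1+\gamma-r\gamma S^{1/\gamma}\bigr).
\ee
Since $S\ge rq$, the right hand side is negative when $q$ is large. So
$q$ is bounded, and hence so is~$S$.

Let $x\in M_t$ be the point with outer normal~$\xi$. Then
$KKh=R(K\xi,K\xi)+\langle x,K^2\xi\rangle$. Thus \eqref{eq: KKh} gives
$R\le C$, that is, $W\ge c$. By
Proposition~\ref{prop: continuation}(b), the flow extends past~$\tau$,
and it remains strongly convex for a while. This contradicts the choice
of~$\tau$.

\textsl{The limit contains no segment.}
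Otherwise, the origin can be chosen so that $\Omega_\tau$ contains
$\pm p$ for some $p\ne0$. Put $l(\xi)=\langle p,\xi\rangle$, so that
$h\ge|l|$, and define
\be
r(t)=\min_\xi h,\qquad m(t)=\min_\xi\bigl(h^2-\tfrac12l^2\bigr).
\ee
These functions are locally Lipschitz and satisfy $0<m\le r^2$. Both
tend to~$0$ as $t\to\tau$, since $\Omega_\tau$ has no interior.

At a minimum point of~$h$ one has $R\ge rI$, so $S\le r^{-\gamma}$.
Therefore $r'\ge-r^{-\gamma}$ almost everywhere, and
\be\label{eq: rupper}
r(t)^{1+\gamma}\le(1+\gamma)(\tau-t).
\ee

At a point where $m(t)$ is attained, $l^2\le h^2\le2m$. For $t$
near~$\tau$, choose $K$ as in~\eqref{eq: KKh} with
$K\xi=\nabla l/|\nabla l|$ there, so that $(Kl)^2=|p|^2-l^2$. The first
derivative condition $2h\,Kh=l\,Kl$ gives $|Kh|\le\frac12|Kl|$. The
second derivative condition then gives
\be
2h\,KKh\ge(Kl)^2-2(Kh)^2+l\,KKl\ge\tfrac12(Kl)^2-C|l|\ge\tfrac14|p|^2.
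\ee
By~\eqref{eq: KKh}, $m'=-2hS\le-|p|^2/(4C_0)$ for almost all~$t$
near~$\tau$. Integrating up to~$\tau$ and using~\eqref{eq: rupper}
yields
\be
c\,(\tau-t)\le m(t)\le r(t)^2\le C\,(\tau-t)^{2/(1+\gamma)}.
\ee
Since $\gamma<1$, this fails for $t$ close to~$\tau$.
\end{proof}

\begin{remark}[A canonical center]
The flow thus gives each smooth, strongly convex body a distinguished
interior point and a smooth foliation of the complement of that point by
strongly convex spheres. By uniqueness, both are respected by any
unimodular biholomorphism between two such bodies that is smooth up to
the boundary.
\end{remark}

\begin{example}[Real ellipsoids do not become round]
\label{ex: ellipsoids}
For $0<\epsilon<1$, let $M_0$ be the ellipsoid
\be
\frac{|\Re\zeta|^2}{1-\epsilon}+\frac{|\Im\zeta|^2}{1+\epsilon}=1,
\qquad\zeta\in\bbC^{n+1}.
\ee
\emph{There are no complex affine maps~$L_t$ for which the support
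functions of $L_t\Omega_t$ converge to~$1$ in~$C^3$ as $t\to\tau$.}

Suppose that there were. By uniqueness, each $\Omega_t$ is invariant
under the real orthogonal group~$\mathrm O(n{+}1)$ and under
conjugation. Since $\Omega_t=-\Omega_t$, the translation part of~$L_t$
tends to zero and can be dropped. After composing with a unitary map,
$L_t$ is positive Hermitian. For $g\in\mathrm O(n{+}1)$, the map
$L_tgL_t^{-1}$ preserves $L_t\Omega_t$, so its norm tends to~$1$
uniformly in~$g$. The Hermitian form $|L_t\zeta|^2$ is therefore within
a factor $1+o(1)$ of its $\mathrm O(n{+}1)$-average, which is a multiple
of~$|\zeta|^2$. So $L_t$ is a scalar times $I+o(1)$. It follows that
$h/r\to1$ in~$C^3$, where $r(t)$ now denotes the mean value of~$h$. In
particular, $r'=-(1+o(1))\,r^{-\gamma}$.

On the sphere, put $y=\Im\sum(\xi^j)^2$, and put $f=Kh$ with $K=\iC I$.
Then $\cL f=0$ by~\eqref{eq: Killing}. At $t=0$ one has
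$h^2=1-\epsilon\Re\sum(\xi^j)^2$, and so $f=\epsilon y/h$.

Both $f$ and~$\cL y$ are $\mathrm O(n{+}1)$-invariant and odd under
conjugation. If $y(\xi)=0$, then $\Re\xi$ is orthogonal to~$\Im\xi$, and
some element of~$\mathrm O(n{+}1)$ takes $\xi$ to~$\bar\xi$. Hence $f$
and~$\cL y$ vanish on $\{y=0\}$. Since $0$ is a regular value of~$y$,
one has $|\cL y|\le C|y|$ on each compact time interval. Comparison with
$c\,\E^{-Ct}y$ shows that, at each time, $f$ is at least a positive
multiple of~$y$ on $\{y\ge0\}$.

As $t\to\tau$, the tensor $r^{1+\gamma}A$ converges in~$C^1$ to
$\gamma/(2n)$ times the orthogonal projection onto~$D$. Because $y$ is
the restriction of a pluriharmonic quadratic form, the trace of
$\nabla^2y+yI$ on~$D$ is~$-2ny$. Thus
$r^{1+\gamma}\cL y-\gamma y\to0$ in~$C^1$. This function vanishes on
$\{y=0\}$, so it is $o(1)\,y$. Fix $\gamma'$ with $\gamma<\gamma'<1$.
Then, for $t$ near~$\tau$,
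\be
\cL\bigl(r^{\gamma'}y\bigr)
=\bigl(\gamma-\gamma'+o(1)\bigr)\,r^{\gamma'-1-\gamma}\,y\le0
\quad\text{on }\{y\ge0\}.
\ee
The maximum principle gives $f\ge c\,r^{\gamma'}y$ on that set. But
$h/r\to1$ in~$C^1$ implies $f=o(r)$. Since $r\to0$ and $\gamma'<1$, this
is a contradiction.

For a related instability, see Barrett and Hammond~\cite{BH}, who found
that the sphere in~$\bbC^2$ is a saddle point of the isoperimetric
quotient for Fefferman's hypersurface measure.
\end{example}

\section{Generalizations}\label{sec: generalizations}

\subsection{Real volume forms}
In \cite[\S4.2]{Bryant}, a flow is also defined when $X$ carries only a
smooth positive volume form. In holomorphic coordinates, its speed is
the right hand side of~\eqref{eq: speed} multiplied by a smooth positive
function of position. Formula~\eqref{eq: symbol} is unchanged, and the
proof of Proposition~\ref{prop: shorttime} uses nothing else about the
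smooth function~$\Phi$. So short-time existence and uniqueness hold for
this flow as well.

\subsection{Remaining questions}
Example~\ref{ex: ellipsoids} shows that the sphere is not always the
limiting shape of a convex solution, but the possible limiting shapes
have not been determined here. Also, Proposition~\ref{prop: intrinsic}
concerns forward time only. It does not decide the question, raised
in~\cite{Curry}, of whether \eqref{eq: intrinsic} can always be solved
locally for small negative time.

\begin{thebibliography}{99}

\bibitem{Akahori}
T. Akahori, \emph{A new approach to the local embedding theorem of
CR-structures for $n\ge4$}, Mem. Amer. Math. Soc. \textbf{67} (1987),
no.~366.

\bibitem{Ando}
T. Ando, \emph{Concavity of certain maps on positive definite matrices
and applications to Hadamard products}, Linear Algebra Appl.
\textbf{26} (1979), 203--241.

\bibitem{Andrews}
B. Andrews, \emph{Contraction of convex hypersurfaces by their affine
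normal}, J. Differential Geom. \textbf{43} (1996), 207--230.

\bibitem{AMZ}
B. Andrews, J. McCoy, and Y. Zheng, \emph{Contracting convex
hypersurfaces by curvature}, Calc. Var. Partial Differential Equations
\textbf{47} (2013), 611--665.

\bibitem{BH}
D. Barrett and C. Hammond, \emph{Remarks on variational problems for
Fefferman's measure}, arXiv:1109.5882.

\bibitem{Boggess}
A. Boggess, \emph{CR manifolds and the tangential Cauchy--Riemann
complex}, CRC Press, Boca Raton, 1991.

\bibitem{Bony}
J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et
unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques
d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969), 277--304.

\bibitem{BdM}
L. Boutet de Monvel, \emph{Int\'egration des \'equations de
Cauchy--Riemann induites formelles}, S\'eminaire
Goulaouic--Lions--Schwartz 1974--1975, Exp.~9.

\bibitem{Bryant}
R. Bryant, \emph{Real hypersurfaces in unimodular complex surfaces},
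arXiv:math/0407472.

\bibitem{Catlin}
D. Catlin, \emph{A Newlander--Nirenberg theorem for manifolds with
boundary}, Michigan Math. J. \textbf{35} (1988), 233--240.

\bibitem{CLM}
G. Citti, E. Lanconelli, and A. Montanari, \emph{Smoothness of
Lipschitz-continuous graphs with nonvanishing Levi curvature}, Acta
Math. \textbf{188} (2002), 87--128.

\bibitem{Curry}
S. Curry, \emph{A smooth counterexample to the Trautman conjecture},
arXiv:2609.03198.

\bibitem{HJ}
N. Hanges and H. Jacobowitz, \emph{A remark on almost complex
structures with boundary}, Amer. J. Math. \textbf{111} (1989), 53--64.

\bibitem{HN}
C. D. Hill and M. Nacinovich, \emph{A collar neighborhood theorem for a
complex manifold}, Rend. Sem. Mat. Univ. Padova \textbf{91} (1994),
23--30.

\bibitem{HK}
G. Huisken and W. Klingenberg, \emph{Flow of real hypersurfaces by the
trace of the Levi form}, Math. Res. Lett. \textbf{6} (1999), 645--661.

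\bibitem{Jacobowitz}
H. Jacobowitz, \emph{The canonical bundle and realizable CR
hypersurfaces}, Pacific J. Math. \textbf{127} (1987), 91--101.

\bibitem{Krylov}
N. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic
equations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982),
487--523.

\bibitem{Kuranishi}
M. Kuranishi, \emph{Strongly pseudoconvex CR structures over small
balls, I--III}, Ann. of Math. \textbf{115} and \textbf{116} (1982).

\bibitem{ML}
A. Montanari and F. Lascialfari, \emph{The Levi Monge--Amp\`ere
equation: smooth regularity of strictly Levi convex solutions}, J. Geom.
Anal. \textbf{14} (2004), 331--353.

\bibitem{Tso}
K. Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker
curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.

\bibitem{Wang}
L. Wang, \emph{On the regularity theory of fully nonlinear parabolic
equations, II}, Comm. Pure Appl. Math. \textbf{45} (1992), 141--178.

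\end{thebibliography}

\end{document}
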